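\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{$R$-groups for $SU_n$ and non-tempered unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

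The decomposition of a representation of a reductive $p$-adic group induced from the discrete series of a Levi subgroup rests on three theorems \cite{Si1,Si2}. Normalized intertwining operators span the commuting algebra. Those attached to the Knapp--Stein $R$-group are linearly independent. Non-conjugate inducing data give disjoint representations. The proofs belong to the harmonic analysis of the tempered spectrum, and they do not apply to the other unitary representations of the Levi subgroup. We develop the theory for those representations when the group is a special unitary group.

For the principal series of $SU_n$ the $R$-groups are due to Keys \cite{Ke}. Goldberg computed the $R$-groups of $U_n$ in \cite{G1}. In \cite[Theorem 3.7]{G2} he proved that the $R$-group of a discrete series representation of a Levi subgroup of $SU_n$ is a semidirect product of an $R$-group for $U_n$ and a group of characters. Choiy and Goldberg \cite{CG} carried this over to inner forms. Outside the discrete series, $R$-groups have been studied for its Aubert duals \cite{Ba} and its unramified twists \cite{ABPS}. For classical groups and inducing data of Arthur type, the induced representation is multiplicity free by a theorem of M\oe glin \cite{M1}. For $Sp_{2n}$ and $SO_{2n+1}$ it has been decomposed explicitly \cite{A,BS}, and for these groups Arthur type covers all unitary representations of good parity \cite{AM}. Those methods depend on the construction of Arthur packets and do not treat $SU_n$.

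To state our results, let $E/F$ be a quadratic extension of $p$-adic fields and $V$ any hermitian space over $E$. Put $\tG=U(V)$ and $G=SU(V)$. Let
\[
\tM=GL_{n_1}(E)\times\dots\times GL_{n_r}(E)\times U(V_0)
\]
be a Levi subgroup of $\tG$, and let $M=\tM\cap G$. An irreducible unitary representation $\sigma$ of $M$ lies in an irreducible unitary representation $\pi=\pi_1\otimes\dots\otimes\pi_r\otimes\tau$ of $\tM$. We write $\cC(\sigma)$ and $\cC(\pi)$ for the commuting algebras of the induced representations. We take each $\pi_i$ to be \emph{basic}, that is, a Speh representation or one of its complementary series. By Tadi\'c's classification, every $\sigma$ is a summand of a representation induced from one of this kind, so this is the analogue of passing from tempered to square integrable data.

We define $R(\sigma)$ by means of intertwining operators, and show that Goldberg's decomposition
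\[
R(\sigma)=\Gamma_\sigma\ltimes R(\pi),\qquad \Gamma_\sigma\simeq\widehat{W(\sigma)}/X(\pi),
\]
holds for all such $\sigma$ (Theorem \ref{split}). Here $X(\pi)$ is the group of characters $\chi$ of $\tG/G$ with $\pi\chi\simeq\pi$, and $\widehat{W(\sigma)}$ is the group of those with $\pi\chi\simeq w\pi$ for some $w$ fixing $\sigma$.

The harder question is whether this still governs the induced representation. Square integrability of $\sigma$ consists of two conditions, one on the $\pi_i$ and one on $\tau$. Our main result, Theorem \ref{main}, is that either one can be dropped. Call $\tau$ \emph{primitive} if it does not embed in $\delta\rtimes\tau'$ for any unitary square integrable representation $\delta$ of $GL_k(E)$, $k\geq1$, and any irreducible $\tau'$. For tempered $\tau$ this means square integrable, but characters and many complementary series are also primitive. Suppose that
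\begin{itemize}
\item[(I)] the $\pi_i$ are square integrable and $\tau$ is any primitive unitary representation, or
\item[(II)] $\tau$ is square integrable and the $\pi_i$ are any basic representations.
\end{itemize}
Then $\cC(\sigma)$ is a twisted crossed product of the commutative algebra $\cC(\pi)$ by $\Gamma_\sigma$. In case (I) the whole Knapp--Stein theory survives:
\[
\cC(\sigma)\simeq\bC[\Gamma_\sigma\ltimes R(\pi)]_\gamma
\]
for a $2$-cocycle $\gamma$, which we do not compute. Condition (II) is automatic when $V_0$ is anisotropic.

One would like the crossed product to hold for every primitive $\tau$ and all basic $\pi_i$. This is false, and we end with a counterexample in $SU_{12}$. What is true without either condition is that $\cC(\sigma)$ is a twisted groupoid algebra, in which characters act only partially on the constituents induced from $\pi$ (Proposition \ref{grading}).

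As in \cite{Ke,G2}, we pass from $\tG$ to $G$ by restriction. Most of the work, done in Section 2, is to find substitutes on $\tG$ for the three theorems above without classifying $\tau$. We induce a second copy of a block $\beta$ and use the irreducibility of $\beta\times\beta$. This device is due to Kang, Kashiwara, Kim and Oh \cite{KKKO}, and was brought to $p$-adic general linear groups by Lapid and M\'inguez \cite{LM}. Lemma \ref{generic} is a version of their argument. For a conjugate self-dual block it shows only that the intertwining operator is central, and we get the rest from the next Taylor coefficient (Lemma \ref{key}).

\section{Notation and preliminaries}

The fields $E$ and $F$ have characteristic zero, and $E^1$ is the group of elements of norm one. Representations are complex, smooth and of finite length, so unitary ones are semisimple. Square integrable representations are understood to be unitary. A representation $\xi$ of $GL_k(E)$ has \emph{degree} $k$. We put $\nu=|\det|_E$, $\xi_z=\xi\nu^z$, $\ve(g)={}^t\bar g^{-1}$ and $\xi^\ve=\xi\circ\ve$. We call $\xi$ \emph{self-dual} if $\xi^\ve\simeq\xi$. The trivial representation of the trivial group is $\one$.

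Let $V_k$ be the sum of a hermitian space $V_0$ and $k$ hyperbolic planes with bases $v_i,v_i^*$. Weyl group elements are represented by isometries which permute these vectors and fix $V_0$. We write $\xi\times\xi'$ and $\xi\rtimes Y$ for normalized induction in the general linear and unitary groups. The normalized Jacquet functors for the maximal parabolic subgroups $Q_{k,l}$ and $P_k$ of these groups are $r_{k,l}$ and $r_k$. We use the geometric lemma \cite{BZ} and second adjointness freely.

Let $\rho$ be unitary supercuspidal, let $a,b\geq1$, and put $y=(a-b)/2$. The Speh representation $u=u(\rho;a,b)$ is the Langlands quotient attached to the segments
\begin{equation}\label{segments}
[y+i-a+1,\,y+i]_\rho=\{\rho_{y+i-a+1},\dots,\rho_{y+i}\},\qquad 0\leq i<b.
\end{equation}
It is square integrable when $b=1$. The basic representations are the $u$ and the $u_s\times u_{-s}$ with $0<s<1/2$. Products of irreducible unitary representations are irreducible \cite{Be}, and every irreducible unitary representation is a product of basic ones \cite{T1}.

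For $\beta=u$ or $u_s\times u_{-s}$, put $h(\beta)=\min(a,b)$. For $0\leq j\leq h(\beta)$, define $\beta^{(j)}$ by replacing $(a,b)$ with $(a-j,b-j)$; the last of these is $\one$. The representation $\beta$ is self-dual exactly when $\rho$ is. Otherwise $\beta$ and $\beta^\ve$ have disjoint cuspidal supports.

If $D\otimes H$ is an irreducible subquotient of some $r_{d,k-d}(\xi)$, we call $D$ a \emph{left factor} and $H$ a \emph{right factor} of $\xi$.

\begin{lemma}\label{jacquet}
Let $\xi$ be basic, or a real twist of a Speh representation.
\begin{itemize}
\item[(a)] Each $r_{d,k-d}(\xi)$ is a direct sum of inequivalent irreducible representations $D\otimes H$, in which each of $D$ and $H$ determines the other.
\item[(b)] A representation which is both a left and a right factor of $u$ is some $u^{(j)}$. For $u_s\times u_{-s}$ it is some $u^{(j)}_s\times u^{(l)}_{-s}$.
\item[(c)] Let $\delta,\delta'$ be square integrable. If a left factor $D\neq\one$ of $\delta$ is a left or right factor of $\delta'$, then $\delta\simeq\delta'$.
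\end{itemize}
\end{lemma}

\begin{proof}
By \cite{KL}, the summands for $u$ are obtained by cutting a piece of length $\lambda_i$ from the top of the $i$-th segment \eqref{segments}, where $a\geq\lambda_0\geq\dots\geq\lambda_{b-1}\geq0$. The upper pieces give $D$ and the lower pieces give $H$. A partition is determined by its multiset of contents, so the cuspidal support of either factor determines $\lambda$. This gives (a).

The bottoms of the segments of a right factor are consecutive and end at $-y$. If this holds for a left factor with $t$ segments, then $\lambda_i=a-b+t$ for $i<t$, and the factor is $u^{(b-t)}$. The two factors of $u_s\times u_{-s}$ lie on different cuspidal lines, so they can be treated separately. This gives (b).

For (c), let the segments be $[-x,x]_\rho$ and $[-x',x']_{\rho'}$. The segment of $D$ lies in both. It contains the top of the first and an end of the second, so $\rho\simeq\rho'$ and $x=x'$.
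\end{proof}

Each summand $D\otimes H$ gives an embedding $\xi\to D\times H$ and a surjection $H\times D\to\xi$, both unique up to scalars.

We have the standard intertwining operators
\[
T_{\xi,\xi'}(z):\xi_z\times\xi'\to\xi'\times\xi_z,\qquad
A_{\xi,Y}(z):\xi_z\rtimes Y\to(\xi^\ve)_{-z}\rtimes Y.
\]
They are nonzero, meromorphic in $z$, and functorial \cite[\S IV]{W}. Factoring the Weyl group element gives
\begin{equation}\label{factor}
A_{\xi,\xi'\rtimes Y}(z)=(T'(z)\rtimes1)\,(1\times A_{\xi,Y}(z))\,(T_{\xi,\xi'}(z)\rtimes1),
\end{equation}
where $T'(z)$ is the twist of $T_{\xi',\xi^\ve}(z)$ by $\nu^{-z}$. The leading Laurent coefficient at $z=0$ of such a family is a nonzero intertwining operator. We write $N(\xi,Y)$ for that of $A_{\xi,Y}$. If $\beta$ is basic and self-dual, we fix an isomorphism $J:\beta^\ve\to\beta$ and put
\[
K(\beta,Y)=(J\rtimes1)N(\beta,Y)\in\End(\beta\rtimes Y).
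\]

Let $\xi$ and $\tau$ be irreducible and unitary. Then $\xi_z\rtimes\tau$ is irreducible for small $z\neq0$ \cite[Th\'eor\`eme 3.2]{Sa}. Hence $A_{\xi^\ve,\tau}(-z)A_{\xi,\tau}(z)$ is scalar, and $A_{\xi,\tau}(z)$ is a multiple of a unitary operator for small imaginary $z\neq 0$. Passing to the limit, $N(\xi,\tau)$ is invertible and $K(\beta,\tau)^2$ is a nonzero scalar.

From now on $\pi=\pi_1\otimes\dots\otimes\pi_r\otimes\tau$ is irreducible unitary with the $\pi_i$ basic, and $i(\pi)=\pi_1\times\dots\times\pi_r\rtimes\tau$. Signed permutations act on such data, the sign change $C_i$ replacing $\pi_i$ by $\pi_i^\ve$. Those preserving the degrees form the Weyl group of both $\tM$ and $M$. We write $W(\pi)$ and $W(\sigma)$ for the stabilizers in this group.

Let $N(w,\pi):i(\pi)\to i(w\pi)$ be the leading coefficient of the standard operator along a regular line. It is a product of leading coefficients of rank one operators, all of which are invertible. So it is invertible, and up to scalars it is independent of the line and multiplicative in $w$. For $w\in W(\pi)$ we compose with an isomorphism $w\pi\simeq\pi$ to get $\cR(w,\pi)\in\cC(\pi)$. This is a projective representation of $W(\pi)$.

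The characters of $E^1$ form a group $X$, and we view them as characters of $\tG$ and $\tM$ through the determinant. On a general linear block, $\chi$ becomes $\chi_E\circ\det$, where $\chi_E(x)=\chi(x/\bar x)$. We have $\tM/M\simeq E^1$. The restriction $\pi|_M$ is a finite direct sum of irreducible representations, and two irreducible representations of $\tM$ whose restrictions meet differ by an element of $X$ \cite{GK,T2}. Since $E^1$ is compact, every unitary $\sigma$ lies in a unitary $\pi$.

We have $i(\pi)|_G=i_{G,M}(\pi|_M)$. If $w$ is represented in $G$, the standard operators for $\sigma$ are restrictions of those for $\pi$. So we obtain in the same way a projective representation $w\mapsto\cR(w,\sigma)\in\cC(\sigma)$ of $W(\sigma)$.

\section{Intertwining operators and unitary induction}

We begin with a consequence of the geometric lemma. Let $\xi_1,\xi_2$ be as in Lemma \ref{jacquet}, of degrees $k_1,k_2$. Let $Y$ be a representation of $U(V_0)$, and $S$ a subrepresentation of $\xi_2\rtimes Y$.

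Suppose $D\otimes H$ occurs in a Jacquet module of $\xi_1$, and $H'\otimes D$ occurs in one of $\xi_2$. We then have a surjection
\[
\mu:H\rtimes(D\rtimes Y)\to\xi_1\rtimes Y
\]
and an embedding $\xi_2\rtimes Y\subset H'\rtimes(D\rtimes Y)$. Let $S_D$ be the smallest subrepresentation of $D\rtimes Y$ with $S\subset H'\rtimes S_D$. Equivalently, evaluation at $1$ maps $S$ onto $H'\otimes S_D$. The map $S\mapsto S_D$ respects sums, $S_D\neq0$ if $S\neq0$, and $(\xi_2\rtimes Y)_D=D\rtimes Y$. If $Y$ is irreducible and $0\neq Y_1\subset D\rtimes Y$, then
\begin{equation}\label{nonzero}
\mu(H\rtimes Y_1)\neq0,
\end{equation}
because evaluation at $1$ maps $H\rtimes Y_1$ onto $(H\times D)\otimes Y$.

For $0\leq d\leq\min(k_1,k_2)$, let $w_d$ interchange the middle blocks of $(d,k_1-d,k_2-d,d)$. These elements represent $Q_{k_1,k_2}\backslash GL_{k_1+k_2}(E)/Q_{k_2,k_1}$. Let $\cF_c\subset\xi_1\times\xi_2$ consist of the functions vanishing on the double cosets of the $w_d$ with $d>c$. Define $\cF_c(S)\subset\xi_1\rtimes S$ in the same way, using the double cosets $P_{k_1}w_dP_{k_2}$.

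Let $\theta:\cF_c\to\xi_2\otimes\xi_1$ be $Q_{k_2,k_1}$-equivariant, with the usual modulus factor. Regard $\varphi\in\cF_c(S)$ as an element of $(\xi_1\times\xi_2)\rtimes Y$, and put
\[
(\Theta\varphi)(g)=(\theta\otimes1)\varphi(g),\qquad g\in U(V_{k_1}).
\]
Then $\Theta\varphi\in\xi_2\otimes(\xi_1\rtimes Y)$. If $\theta$ corresponds by Frobenius reciprocity to a map $T:\xi_1\times\xi_2\to\xi_2\times\xi_1$, then $\Theta=\Ev\circ(T\rtimes1)$, where $\Ev$ is evaluation at $1$ on $\xi_2\rtimes(\xi_1\rtimes Y)$.

\begin{lemma}\label{support}
Suppose $\theta\neq0$. There is a left factor $D$ of $\xi_1$, of degree at most $c$, which is also a right factor of $\xi_2$, such that for all $Y$ and $S$
\[
\Theta(\cF_c(S))\supset\xi_2\otimes\mu(H\rtimes S_D).
\]
\end{lemma}

\begin{proof}
Let $d$ be least with $\theta(\cF_d)\neq0$. The Jacquet module of $\cF_d/\cF_{d-1}$ is
\[
\bigoplus(D\times H')\otimes(H\times D'),
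\]
summed over $D\otimes H\subset r_{d,k_1-d}(\xi_1)$ and $H'\otimes D'\subset r_{k_2-d,d}(\xi_2)$. On $\cF_d$ we therefore have $\theta=\vartheta\circ q$, where $q$ is the projection to this sum. By Lemma \ref{jacquet}(a) and second adjointness, $\vartheta$ vanishes on a summand unless $D'\simeq D$. In that case it is a multiple of the tensor product of the surjections $D\times H'\to\xi_2$ and $H\times D\to\xi_1$. Choose $D$ for which the multiple is nonzero.

In the unitary group, the union of the $P_{k_1}w_{d'}P_{k_2}$ with $d'\geq d$ is closed: it parametrizes pairs of orthogonal isotropic subspaces meeting in dimension at least $d$. The double coset of $w_d$ is open in it. So the geometric lemma gives a surjection $\tilde q$ from $\cF_d(S)$ onto the representation of $GL_{k_2}(E)\times U(V_{k_1})$ induced from $r_{d,k_1-d}(\xi_1)\otimes r_{k_2-d}(S)$.

Both $q$ and $\tilde q$ are given by projecting values to the Jacquet modules and integrating $\varphi(w_dnm)$ over the root subgroups which $w_d$ makes negative. These subgroups are the same in the two groups. Hence, on $\cF_d(S)$, the map $\Theta$ is the composite of $\tilde q$, the map induced by
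\[
r_{k_2-d}(S)\to\bigoplus H'\otimes(D'\rtimes Y),
\]
and the map induced by $\vartheta$. Let $\tilde q\varphi$ run through the summand induced from $D\otimes H\otimes r_{k_2-d}(S)$. Only the term $D'\simeq D$ contributes, and the image of $r_{k_2-d}(S)$ in it is $H'\otimes S_D$. So $\Theta\varphi$ runs through $\xi_2\otimes\mu(H\rtimes S_D)$.
\end{proof}

\begin{lemma}\label{generic}
Let $L$ be as in Lemma \ref{jacquet}, and suppose $L$ and $L^\ve$ have disjoint cuspidal supports. Let $Y,Y_1,Y_2$ be irreducible.
\begin{itemize}
\item[(a)] $N(L,Y)$ kills every proper subrepresentation of $L\rtimes Y$. The representation $L\rtimes Y$ has a unique maximal proper subrepresentation and a unique irreducible subrepresentation.
\item[(b)] If $L\rtimes Y_1\simeq L\rtimes Y_2$, then $Y_1\simeq Y_2$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $Y$ be arbitrary, $N=N(L,Y)$, and $S\subset L\rtimes Y$. Use \eqref{factor} with $\xi=\xi'=L$. The leading coefficient of $T_{L,L}$ is scalar, because $L\times L$ is irreducible. Let $T$ be that of $T'$. Then a nonzero multiple of $(T\rtimes1)(1\times N)$ is the value at $0$ of $z^mA_{L,L\rtimes Y}(z)$ for some $m$. By functoriality,
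\[
(T\rtimes1)(L\rtimes NS)\subset L^\ve\rtimes S.
\]
Apply Lemma \ref{support} to $T$ and $NS$. The hypothesis forces $D=\one$, so $L\rtimes(NS)_D\subset S$. Thus, if $NS\neq0$, then $S$ contains $L\rtimes Y_0$ for some nonzero $Y_0\subset Y$.

For irreducible $Y$ this shows that $\ker N$ is the unique maximal proper subrepresentation. The rest of (a) follows by taking contragredients. For (b), take $Y=Y_1\oplus Y_2$ and let $S$ be the graph of an isomorphism. Then $NS\neq0$. If $Y_1\not\simeq Y_2$, then $Y_0$ contains $Y_1$ or $Y_2$, which is impossible for a graph.
\end{proof}

In particular, $\beta\rtimes\tau$ is irreducible if $\beta$ is basic and not self-dual, and $\tau$ is irreducible unitary. The next lemma is the main step.

\begin{lemma}\label{key}
Let $\beta$ be basic and self-dual, and let $Y\neq0$ be any representation of $U(V_0)$. Put $I=\beta\rtimes Y$ and $K=K(\beta,Y)$.
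\begin{itemize}
\item[(a)] $K$ preserves every subrepresentation of $I$ and commutes with $\End(I)$.
\item[(b)] There is a $D\not\simeq\beta$, both a left and a right factor of $\beta$, with the following property. If $K$ acts on a subrepresentation $S\subset I$ by a scalar $\eta$, then
\[
(K+\eta)\,\mu(H\rtimes S_D)\subset S.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\beta\times\beta$ is irreducible, we can rescale $T_{\beta,\beta}(z)$ to a family $T(z)$, holomorphic at $0$, with $T(0)=1$. Let $T'(z)$ be its twist by $\nu^{-z}$. Rescale $(J\rtimes1)A_{\beta,Y}(z)$ to a family $K(z)$ with $K(0)=K$. By \eqref{factor},
\[
U(z)=(T'(z)\rtimes1)(1\times K(z))(T(z)\rtimes1):\beta_z\rtimes I\to\beta_{-z}\rtimes I
\]
is a scalar function times $(J\rtimes1)A_{\beta,I}(z)$. So it commutes with $\End(I)$, and it maps $\beta_z\rtimes S$ into $\beta_{-z}\rtimes S$ for every $S\subset I$. As $U(0)=1\times K$, we get (a).

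For (b) we work modulo $z^2$. Thus $\beta_z$ has space $\beta\otimes\bC[z]/(z^2)$, and $g$ acts by $\beta(g)(1+z\log\nu(g))$. A bar denotes reduction modulo $z$. Since $T(z)\equiv1$ modulo $z$, there is a linear map $\theta:\beta\times\beta\to\beta\otimes\beta$ with
\begin{equation}\label{first}
(T(z)\Phi)(1)=\Phi(1)+z\,\theta(\bar\Phi).
\end{equation}
The same formula, with the same $\theta$, holds for $T'(z)$. Indeed, twisting multiplies $\Phi$ by a function which is $1$ at the identity and is $1$ modulo $z$.

Let $k$ be the degree of $\beta$, and let $x\in Q=Q_{k,k}$ have diagonal blocks $g_1,g_2$. From \eqref{first},
\[
\theta(x\bar\Phi)=\delta_Q^{1/2}(x)\,(\beta(g_1)\otimes\beta(g_2))
\Bigl(\theta(\bar\Phi)+\log\frac{\nu(g_2)}{\nu(g_1)}\,\bar\Phi(1)\Bigr).
\]
So $\theta$ is equivariant on $\cF_{k-1}=\{\bar\Phi\mid\bar\Phi(1)=0\}$. It is also nonzero there. Otherwise $\theta(\bar\Phi)$ would be a linear function of $\bar\Phi(1)$, and the last formula would fail for $g_2=1$ and $g_1$ central with $\nu(g_1)\neq1$. Let $D$ be given by Lemma \ref{support} with $c=k-1$.

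Take $\bar\varphi\in\cF_{k-1}(S)$, that is, $\bar\varphi\in\beta\rtimes S$ with $\Ev\bar\varphi=0$. Lift it to $\varphi\in\beta_z\rtimes S$ with $\Ev\varphi=0$. By \eqref{first}, $\Ev((T(z)\rtimes1)\varphi)=z\,\Theta\bar\varphi$. Hence $\psi=(1\times K(z))(T(z)\rtimes1)\varphi$ satisfies
\[
\Ev\psi=z\,(1\otimes K)\Theta\bar\varphi,\qquad\bar\psi=\eta\bar\varphi.
\]
Using \eqref{first} for $T'(z)$, we get
\[
\Ev(U(z)\varphi)=\Ev\psi+z\,\Theta\bar\psi=z\,(1\otimes(K+\eta))\Theta\bar\varphi.
\]
Since $U(z)\varphi\in\beta_{-z}\rtimes S$, it follows that $(1\otimes(K+\eta))\Theta\bar\varphi\in\beta\otimes S$. Lemma \ref{support} now gives (b).
\end{proof}

\begin{lemma}\label{scalar}
Let $\beta$ be basic and self-dual. Let $\xi$ and $\tau$ be irreducible unitary, and let $\Pi$ be a constituent of $\xi\rtimes\tau$.
\begin{itemize}
\item[(a)] If $K(\beta,\tau)$ is scalar, or $\xi$ is a product of basic representations one of which is $\beta$, then $K(\beta,\Pi)$ is scalar.
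\item[(b)] If $\beta$ and $\xi$ are inequivalent and square integrable, and $K(\beta,\Pi)$ is scalar, then $K(\beta,\tau)$ is scalar.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T:\beta\times\xi\to\xi\times\beta$ be an isomorphism; both sides are irreducible. By \eqref{factor} and Schur's lemma, $K(\beta,\Pi)$ is a multiple of the restriction to $\beta\rtimes\Pi$ of the invertible operator
\[
(T\rtimes1)^{-1}(1\times K(\beta,\tau))(T\rtimes1).
\]
This gives the first case of (a). If $\xi=\beta$ we may take $T=1$, and $K(\beta,\tau)$ is scalar on $\Pi$ by Lemma \ref{key}(a). The second case follows by induction in stages.

In (b), $T\rtimes1$ maps $\beta\rtimes\Pi$ into $\xi\rtimes S$, where $S$ is an eigenspace of $K(\beta,\tau)$. Apply Lemma \ref{support} to $T$ and $\Pi$. By Lemma \ref{jacquet}(c) we have $D=\one$. So $\Pi_D=\tau$, and $S=\beta\rtimes\tau$.
\end{proof}

\begin{proposition}\label{rankone}
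Let $\beta$ be basic and self-dual, and let $\tau$ be irreducible unitary. Suppose $K(\beta^{(j)},\tau)$ is scalar for $1\leq j<h(\beta)$. Then the eigenspaces of $K(\beta,\tau)$ are irreducible.
\end{proposition}

\begin{proof}
We use induction on $h(\beta)$. It shows that $\beta^{(l)}\rtimes\tau$ is irreducible for $l\geq1$. By Lemma \ref{scalar}(a) this representation satisfies the same hypothesis as $\tau$. So $\beta^{(j)}\times\beta^{(l)}\rtimes\tau$ is irreducible for $j,l\geq1$.

Normalize $K=K(\beta,\tau)$ so that $K^2=1$, and write $I=\beta\rtimes\tau=I_+\oplus I_-$. Take $D$ from Lemma \ref{key}(b). That lemma shows:
\begin{equation}\label{full}
\text{if $S\subset I_\eta$ and $S_D=D\rtimes\tau$, then $S=I_\eta$.}
\end{equation}
So we are done if $D\rtimes\tau$ is irreducible. By Lemma \ref{jacquet}(b) and the first paragraph, the only other possibility, after changing the sign of $s$ if necessary, is
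\[
\beta=u_s\times u_{-s},\qquad D=u^{(j)}_s\times u_{-s},\qquad j\geq1.
\]

In this case $D\rtimes\tau\simeq u_{-s}\rtimes(u^{(j)}_s\rtimes\tau)$, and $u^{(j)}_s\rtimes\tau$ is irreducible. By Lemma \ref{generic}, $D\rtimes\tau$ has a unique maximal proper subrepresentation and a unique irreducible subrepresentation $Y_1$. Put $Z=u_{-s}\rtimes\tau$, so that $I=u_s\rtimes Z$ and $D\rtimes\tau=u^{(j)}_s\rtimes Z$. The map $\mu$ and the embedding which defines $S_D$ come from the corresponding maps for $u_s$, and they are the identity on $Z$.

Let $Z_1\subset Z$ be irreducible, and put $S=u_s\rtimes Z_1$. This is semisimple, hence irreducible by Lemma \ref{generic}; say $S\subset I_\eta$. We may assume $Z_1\neq Z$. Since $Y_1\subset u^{(j)}_s\rtimes Z_1$, \eqref{nonzero} gives $\mu(H\rtimes Y_1)=S$. Every nonzero $S'\subset I_\eta$ has $S'_D\supset Y_1$, and so contains $S$ by Lemma \ref{key}(b). Therefore $I_\eta=S$.

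Finally, $I$ is a sum of irreducible subrepresentations, and $I_D=D\rtimes\tau$ has a unique maximal proper subrepresentation. So some irreducible $S''$ has $S''_D=D\rtimes\tau$. As $S_D\subset u^{(j)}_s\rtimes Z_1$, we have $S''\neq S$. Hence $S''\subset I_{-\eta}$, and $S''=I_{-\eta}$ by \eqref{full}.
\end{proof}

Call $\pi$ \emph{closed} if, for each self-dual $\pi_i$, every $\pi_i^{(j)}\neq\one$ is equivalent to one of $\pi_1,\dots,\pi_r$. This holds, for example, when each $\pi_i$ is generic or one-dimensional. Let $B(\pi)$ be the set of $i$ such that $\pi_i$ is self-dual, $K(\pi_i,\tau)$ is not scalar, and $\pi_j\not\simeq\pi_i$ for $j>i$.

\begin{theorem}\label{commuting}
\begin{itemize}
\item[(a)] If $\pi$ is closed, then $\cC(\pi)$ is generated by the $\cR(C_i,\pi)$ with $\pi_i$ self-dual.
\item[(b)] For every $\pi$, the algebra $\cC(\pi)$ is commutative.
\item[(c)] If the $\pi_i$ are square integrable, then $\dim\cC(\pi)=2^{|B(\pi)|}$.
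\end{itemize}
\end{theorem}

\begin{proof}
Write $i(\pi)=\pi_1\rtimes I_0$. Up to scalars, $\cR(C_1,\pi)=K(\pi_1,I_0)$, and the other $\cR(C_i,\pi)$ are induced from the corresponding operators on $I_0$. We may reorder the blocks by the operators $N(w,\pi)$. So Lemma \ref{key}(a) shows that all the $\cR(C_i,\pi)$ are central in $\cC(\pi)$, and for (a) it suffices to prove that their joint eigenspaces are irreducible.

Arrange that $\pi_1$ has the largest degree. The data for $I_0$ are then closed. By induction on $r$, the joint eigenspaces for $i\geq2$ are the $\pi_1\rtimes\Pi$ with $\Pi$ a constituent of $I_0$. If $\pi_1$ is not self-dual, these are irreducible. If it is self-dual, then $K(\pi_1^{(j)},\Pi)$ is scalar for $1\leq j<h(\pi_1)$ by Lemma \ref{scalar}(a), and Proposition \ref{rankone} applies. This proves (a), and (b) for closed $\pi$.

Any $\pi$ becomes closed after adding the blocks $\pi_i^{(j)}$. A repeated constituent of $i(\pi)$ would give a repeated constituent of the larger induced representation. So (b) holds in general.

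For (c), keep the original order of the blocks. By Lemmas \ref{generic} and \ref{scalar} and Proposition \ref{rankone}, each $\pi_1\rtimes\Pi$ has length two if $1\in B(\pi)$, and is irreducible otherwise. Now use induction on $r$ and (b).
\end{proof}

We turn to disjointness, starting with a cancellation law.

\begin{proposition}\label{cancel}
Let $\beta$ be basic, and let $\tau_1,\tau_2$ be irreducible unitary. If $\beta=u_s\times u_{-s}$ is self-dual, assume that both $u_{-s}\rtimes\tau_i$ are irreducible. If $\beta\rtimes\tau_1$ and $\beta\rtimes\tau_2$ have a common constituent, then $\tau_1\simeq\tau_2$.
\end{proposition}

\begin{proof}
Unless $\beta$ is a self-dual Speh representation, Lemma \ref{generic}(a) shows that both $\beta\rtimes\tau_i$ are irreducible, and we apply Lemma \ref{generic}(b) once or twice.

Let $\beta=u$ be self-dual, and use induction on $h=h(u)$. Put $\xi=u^{(1)}\times\dots\times u^{(h-1)}$. Since $\xi\times u\simeq u\times\xi$, there are constituents $Y_i$ of $\xi\rtimes\tau_i$ such that $u\rtimes Y_1$ and $u\rtimes Y_2$ contain equivalent irreducible subrepresentations $\Pi_1$ and $\Pi_2$. By induction it suffices to prove $Y_1\simeq Y_2$. Suppose not. For $j\geq1$ the representations $u^{(j)}\rtimes Y_1$ and $u^{(j)}\rtimes Y_2$ are irreducible, by Lemma \ref{scalar}(a) and Proposition \ref{rankone}. They are inequivalent by induction.

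Apply Lemma \ref{key} to $Y=Y_1\oplus Y_2$. The operator $K$ is central, and it is invertible on at least one $u\rtimes Y_i$. So it acts on $\Pi_1\oplus\Pi_2$ by a scalar $\eta\neq0$. Let $S$ be the graph of an isomorphism $\Pi_1\to\Pi_2$. Then $S_D$ projects nontrivially to both $D\rtimes Y_i$, so $S_D=D\rtimes Y$. Hence
\[
S\supset(K+\eta)(u\rtimes Y)\supset\Pi_1\oplus\Pi_2,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{disjoint}
Suppose $\pi$ and $\pi'=\pi'_1\otimes\dots\otimes\pi'_{r'}\otimes\tau'$ both satisfy {\rm(I)}, or both satisfy {\rm(II)}. If $i(\pi)$ and $i(\pi')$ have a common constituent, then $r=r'$ and $\pi'\simeq w\pi$ for a signed permutation $w$.
\end{theorem}

\begin{proof}
We use induction on $r+r'$. Replacing a block $\beta$ by $\beta^\ve$ does not change the induced representation. So if $r+r'>0$, it is enough to find a block common to $\pi$ and $\pi'$ up to $\ve$, and to cancel it by Proposition \ref{cancel}.

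Recall that the geometric lemma filters $r_k(\beta\rtimes Y)$ by pieces built from
\begin{equation}\label{pieces}
(\xi_1\times\xi\times\xi_3^\ve)\otimes(\xi_2\rtimes Y'),
\end{equation}
where $\xi_1\otimes\xi_2\otimes\xi_3$ comes from a Jacquet module of $\beta$, and $\xi\otimes Y'$ from one of $Y$. Here $\xi_1$ is a left factor of $\beta$, and $\xi_3^\ve$ is a left factor of $\beta^\ve$.

Assume (I). By symmetry let $r'\geq1$. Put $\delta'=\pi'_1$, of degree $k$, and suppose it is equivalent to no $\pi_i$ or $\pi_i^\ve$. Say that $Y$ has property $(*)$ if $r_k(Y)$ has an irreducible quotient of the form $\delta'\otimes Y''$. The common constituent has $(*)$, so $i(\pi)$ does.

Suppose $\pi_i\rtimes Y$ has $(*)$. If a piece \eqref{pieces} maps onto $\delta'\otimes Y''$, then $\xi_1$ is a right factor and $\xi_3^\ve$ is a left factor of $\delta'$. Both are $\one$ by Lemma \ref{jacquet}(c). The remaining piece is induced from $r_k(Y)\otimes\pi_i$, with $GL_k(E)$ acting only on $r_k(Y)$. By second adjointness, $r_k(Y)$ has a nonzero $\delta'$-isotypic quotient, so $Y$ has $(*)$. Repeating this, $\tau$ has $(*)$, which contradicts primitivity.

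Assume (II). A basic $\beta$ has a lowest segment $[-x,y]_\rho$, where
\[
x=\tfrac{a+b}2-1+s,\qquad y=\tfrac{a-b}2-s,
\]
with $s=0$ for a Speh representation. This segment determines $\beta$, and $y\leq x$. By the proof of Lemma \ref{jacquet}, it is the cuspidal support of a left factor of $\beta$, and any left factor whose support contains $\rho_{-x}$ has the whole segment in its support.

Among all blocks of $\pi$ and $\pi'$, choose one with $x$ maximal and then with $y$ minimal; say it is $\pi_1$. A Jacquet module of the common constituent has a subquotient whose general linear part has support $[-x,y]_\rho$. Apply \eqref{pieces} repeatedly to $i(\pi')$. The segment is then a disjoint union of supports of left factors of the $\pi'_j$ and $(\pi'_j)^\ve$, together with the support of some $\xi$ for which $\xi\otimes Y'$ occurs in a Jacquet module of $\tau'$.

Suppose $\rho_{-x}$ lies in the support of $\xi$, and let $[-x,y']_\rho$ be the longest segment there which contains it. Then $\xi\simeq\xi'\times\xi''$, where $\xi'$ has this segment as support. So some $\xi'\otimes Y''$ occurs in a Jacquet module of $\tau'$. Since $y'\leq x$, this contradicts Casselman's criterion for square integrability. Hence $\rho_{-x}$ comes from some $\beta'=\pi'_j$ or $(\pi'_j)^\ve$. By the maximality of $x$, the lowest segment of $\beta'$ is $[-x,y'']_\rho$, and it lies in $[-x,y]_\rho$. By the minimality of $y$, we get $\beta'\simeq\pi_1$.

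It remains to check the extra hypothesis of Proposition \ref{cancel} when $\pi_1=u_s\times u_{-s}$ is self-dual. By M\oe glin's theorem (\cite{M2}; see also \cite[\S1]{LT}), if $\rho$ and $\tau_c$ are unitary supercuspidal and $\rho_t\rtimes\tau_c$ is reducible for a real $t$, then $2t\in\mathbb Z$. The exponents in the cuspidal support of a square integrable $\tau$ therefore lie in $\frac12\mathbb Z$ as well \cite{MT}.

Put $L=u_{-s}$. Embed $L$ and $\tau$ in representations induced from supercuspidal ones, and factor the standard operator. Since $2s\notin\mathbb Z$, each rank one factor is holomorphic and invertible at $z=0$. So $N(L,\tau)$ is injective. Put $\xi=\pi_2\times\dots\times\pi_r$. Both $u_{\pm s}\times\xi$ are irreducible, because $\pi_1\times\xi$ is. By \eqref{factor}, $N(L,\xi\rtimes\tau)$ is injective. Lemma \ref{generic}(a) now shows that $L\rtimes\Pi$ is irreducible for every constituent $\Pi$ of $\xi\rtimes\tau$. The same argument applies to $\pi'$.
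\end{proof}

\section{$R$-groups}

Let $\sigma$ be a constituent of $\pi|_M$. Put $I=i(\pi)$, and let $\Omega$ be the set of its constituents. By Theorem \ref{commuting}(b), the projections $p_\Pi$, $\Pi\in\Omega$, form a basis of $\cC(\pi)$.

\begin{lemma}\label{twist}
If $\chi\in X(\pi)$, then $\Pi\chi\simeq\Pi$ for every $\Pi\in\Omega$.
\end{lemma}

\begin{proof}
Twisting by $\chi$ permutes $\Omega$. Suppose first that $\pi$ is closed. By Theorem \ref{commuting}(a), it is enough to show that twisting preserves the set of constituents in each eigenspace of each $\cR(C_i,\pi)$. Reordering, take $i=1$, and write $I=\beta\rtimes I_0$ with $\beta$ of degree $k$. Choose isomorphisms $t:\beta\to\beta\chi_E$ and $t_0:I_0\to I_0\chi$. Then
\[
f\mapsto\bigl(g\mapsto\chi(g)^{-1}(t\otimes t_0)f(g)\bigr)
\]
is an isomorphism $I\to I\chi$. We show that it commutes with $K(\beta,I_0)$.

It commutes with the intertwining integral up to the value of $\chi$ on the Weyl group element, which is $\chi(-1)^k$. Comparing the central characters of $\beta$ and $\beta\chi_E$ gives $\chi^k=1$. So we need only show $Jt=tJ$.

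Let $w_0$ be the antidiagonal permutation matrix, and put $\ve'=\operatorname{Int}(w_0)\circ\ve$. This automorphism preserves the Whittaker character defined by a nontrivial character of $E/F$. The map $J'=J\beta(w_0)$ is an isomorphism $\beta\circ\ve'\to\beta$, and $t$ commutes with $\beta(w_0)$ because $\chi_E(-1)=1$. Let $\Sigma$ be the standard module with quotient $\beta$. Both $\Sigma\circ\ve'$ and $\Sigma\chi_E$ are standard modules with quotient $\beta$, so $J'$ and $t$ lift to linear automorphisms of $\Sigma$. Their commutator lies in $\End(\Sigma)=\bC$. Both preserve the line of Whittaker functionals on $\Sigma$, so the commutator is $1$.

In general, let $\xi$ be the product of the blocks $\pi_i^{(j)}$ needed to make $\pi$ closed. Since $\chi$ fixes the underlying supercuspidal representations, it fixes these blocks. Hence it fixes every constituent of $\xi\rtimes I$. So $\xi\rtimes\Pi$ and $\xi\rtimes\Pi\chi$ have the same constituents. As $\xi\rtimes I$ is multiplicity free, $\Pi\chi\simeq\Pi$.
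\end{proof}

The group $\tG/G$ acts by conjugation on $\cA=\End_G(I)$ through a finite abelian quotient. Therefore
\[
\cA=\bigoplus_{\chi\in X}\cA_\chi,\qquad\cA_\chi=\Hom_{\tG}(I,I\chi),\qquad\cA_1=\cC(\pi).
\]
Likewise $\cB=\End_M(\pi)$ has a basis of invertible elements $t_\eta$, $\eta\in X(\pi)$. Induction embeds $\cB$ in $\cA$, with $t_\eta\in\cA_\eta$. Lemma \ref{twist} says that $\cB$ commutes with $\cA_1$. Let $p\in\cB$ be a primitive idempotent with image $\sigma$. Then $\cC(\sigma)=p\cA p$ is a graded algebra:
\[
\cC(\sigma)=\bigoplus_{\chi\in X/X(\pi)}\cC_\chi,\qquad\cC_\chi=p\,\cB\cA_\chi\,p.
\]

\begin{proposition}\label{grading}
\begin{itemize}
\item[(a)] Restriction to $i_{G,M}(\sigma)$ is an isomorphism $\cC(\pi)\to\cC_1$.
\item[(b)] The space $p_{\Pi'}\cC_\chi p_\Pi$ is zero unless $\Pi\simeq\Pi'\chi$. It has dimension at most one, and its nonzero elements are isomorphisms $p\Pi\to p\Pi'$.
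\item[(c)] Suppose $w\pi\simeq\pi\chi$. Then $\cC_\chi\neq0$ if and only if $w\in W(\sigma)$, and in that case $\cC_\chi=\cC_1\cR(w,\sigma)$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\cC_1=\cA_1\,p\cB p=\cA_1p$. The elements $p_\Pi t_\eta$ are nonzero and lie in distinct spaces $\cA_\eta$. So $p_\Pi p\neq0$ for every $\Pi$, which gives (a).

The space $p_{\Pi'}\cA_\chi p_\Pi$ is zero unless $\Pi\simeq\Pi'\chi$, and it is then spanned by an isomorphism $f$. Conjugation by each $t_\eta$ preserves this line. So $fb=\phi(b)f$ for an automorphism $\phi$ of $\cB$, and
\[
p_{\Pi'}\cC_\chi p_\Pi=p\,\cB\,\phi(p)f.
\]
Since $p$ and $\phi(p)$ are primitive idempotents of a semisimple algebra, (b) follows.

For (c), represent $w$ in $G$ and choose an isomorphism $t:w\pi\to\pi\chi$. Composing it with $N(w,\pi)$ gives an invertible $f\in\cA_\chi$. We have $fp=p'f$, where $p'=tpt^{-1}\in\cB$ has image equivalent to $w\sigma$. Since $\cA_\chi=\cA_1f$, we get $\cC_\chi=\cA_1\,p\cB p'f$. Now $p\cB p'$ is nonzero exactly when $w\sigma\simeq\sigma$, and then $p\cB p'f=\bC\,\cR(w,\sigma)$.
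\end{proof}

Thus, with no condition on $\sigma$, the algebra $\cC(\sigma)$ is a twisted algebra of a groupoid whose objects are the elements of $\Omega$ and whose arrows are labelled by $X/X(\pi)$.

We now define the $R$-group. View the signed permutations as the Weyl group of the root system $B_r$, with its usual positive roots. Let $\Delta'(\sigma)$ be the set of positive roots $\alpha$ such that the reflection $w_\alpha$ lies in $W(\sigma)$ and $\cR(w_\alpha,\sigma)$ is scalar. These reflections generate a normal subgroup $W'(\sigma)$ of $W(\sigma)$. We put
\[
R(\sigma)=\{w\in W(\sigma)\mid w\Delta'(\sigma)=\Delta'(\sigma)\},
\]
so that $W(\sigma)=R(\sigma)\ltimes W'(\sigma)$. The same definitions apply to $\pi$. For square integrable $\sigma$, the set $\Delta'(\sigma)$ consists of the roots at which the rank one Plancherel measure vanishes, and $R(\sigma)$ is the Knapp--Stein $R$-group \cite{Si2}.

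\begin{theorem}\label{split}
Let $\pi$ be irreducible unitary with the $\pi_i$ basic, and let $\sigma$ be any constituent of $\pi|_M$. Then $W(\pi)\subset W(\sigma)$ and $R(\pi)=\langle C_i\mid i\in B(\pi)\rangle$. There is a subgroup $\Gamma_\sigma\simeq\widehat{W(\sigma)}/X(\pi)$ with
\[
R(\sigma)=\Gamma_\sigma\ltimes R(\pi).
\]
\end{theorem}

\begin{proof}
Proposition \ref{grading}(c) with $\chi=1$ gives $W(\pi)\subset W(\sigma)$. For $w\in W(\sigma)$ we have $w\pi\simeq\pi\chi_w$ for a unique $\chi_w\in X/X(\pi)$. The map $w\mapsto\chi_w$ is a homomorphism with kernel $W(\pi)$ and image $\widehat{W(\sigma)}/X(\pi)$. Since $\cR(w,\sigma)\in\cC_{\chi_w}$, this operator can be scalar only if $w\in W(\pi)$. In that case it is a multiple of the restriction of $\cR(w,\pi)$. So $\Delta'(\sigma)=\Delta'(\pi)$ by Proposition \ref{grading}(a).

The group $W(\pi)$ is a product over the classes $\{\beta,\beta^\ve\}$ of blocks. A class occurring $m$ times contributes a Weyl group of type $B_m$ if $\beta$ is self-dual, and of type $A_{m-1}$ otherwise. The reflections in roots $e_i\pm e_j$ which lie in $W(\pi)$ act by scalars, because $\beta\times\beta$ is irreducible. The operator $\cR(C_i,\pi)$ is conjugate to a multiple of $1\times K(\pi_i,\tau)$. So a self-dual class contributes to $W'(\pi)$ a group of type $B_m$ if $K(\beta,\tau)$ is scalar, and of type $D_m$ if not. This gives the description of $R(\pi)$.

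Let $\Delta$ be the set of positive roots $\alpha$ with $w_\alpha\in W(\pi)$. We have just seen that $W(\pi)$ is the Weyl group of $\pm\Delta$, and $W(\sigma)$ preserves $\pm\Delta$. Hence $W(\sigma)=\Gamma_\sigma\ltimes W(\pi)$, where $\Gamma_\sigma$ is the stabilizer of $\Delta$. Since $\Delta'(\sigma)\subset\Delta$, we have $\Gamma_\sigma\subset R(\sigma)$. Finally, $R(\sigma)\cap W(\pi)=R(\pi)$.
\end{proof}

\begin{theorem}\label{main}
Let $\sigma$ be as in Theorem \ref{split}, and suppose that {\rm(I)} or {\rm(II)} holds. Then
\begin{equation}\label{crossed}
\cC(\sigma)=\bigoplus_{w\in\Gamma_\sigma}\cC(\pi)\,\cR(w,\sigma).
\end{equation}
If in addition $\pi$ is closed, the operators $\cR(w,\sigma)$, $w\in R(\sigma)$, span $\cC(\sigma)$. In case {\rm(I)} they form a basis, so that $\cC(\sigma)\simeq\bC[\Gamma_\sigma\ltimes R(\pi)]_\gamma$ for a $2$-cocycle $\gamma$.
\end{theorem}

\begin{proof}
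If $\cC_\chi\neq0$, then $i(\pi)$ and $i(\pi\chi)$ have a common constituent. By Theorem \ref{disjoint}, $\pi\chi\simeq w\pi$ for some $w$, and $w\in W(\sigma)$ by Proposition \ref{grading}(c). So the $\chi$ which occur are exactly the $\chi_w$ with $w\in\Gamma_\sigma$, and Proposition \ref{grading} gives \eqref{crossed}.

If $\pi$ is closed, then $\cC(\pi)$ is spanned by the $\cR(w,\pi)$ with $w\in R(\pi)$. This follows from Theorem \ref{commuting}(a), since $W'(\pi)$ acts by scalars. In case (I), $\pi$ is closed, and Theorem \ref{commuting}(c) gives $\dim\cC(\sigma)=|\Gamma_\sigma|\,2^{|B(\pi)|}=|R(\sigma)|$.
\end{proof}

The decomposition of $i_{G,M}(\sigma)$ can be read off from \eqref{crossed}. The group $\Gamma_\sigma$ acts on $\Omega$ by twisting. If $\Gamma_O$ is the stabilizer of a point of an orbit $O$, then
\[
\cC(\sigma)\simeq\bigoplus_O\operatorname{Mat}_{|O|}\bigl(\bC[\Gamma_O]_{\gamma_O}\bigr)
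\]
for cocycles $\gamma_O$. So the constituents correspond to the pairs $(O,\varrho)$ with $\varrho$ a simple $\bC[\Gamma_O]_{\gamma_O}$-module, and the multiplicity is $|O|\dim\varrho$. In particular, under (I) or (II), $i_{G,M}(\sigma)$ is irreducible if and only if $i(\pi)$ is irreducible and $\Gamma_\sigma=1$.

We end by showing that the two square integrability conditions cannot be dropped together.

\begin{proposition}
For every $E/F$ there is a closed $\pi$ for the quasi-split group $U_{12}$, with $\tau$ primitive, for which \eqref{crossed} fails.
\end{proposition}

\begin{proof}
Let $\st$ and $\tr$ be the Steinberg and trivial representations of $GL_2(E)$, and let $\St$ and $\Tr$ be those of the quasi-split $U_2$. We first show that $\tr\rtimes\St$ and $\st\rtimes\Tr$ have a common constituent. Record the characters in minimal Jacquet modules as words in $\pm$, standing for $\nu^{\pm1/2}$. The words of $\st,\tr,\St,\Tr$ are $({+}{-}),({-}{+}),(+),(-)$.

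The word $({-}{-})$ occurs twice in $\nu^{1/2}\times\nu^{1/2}\rtimes\one$. It also occurs twice in each of the subquotients $\tr\rtimes\one$ and $\nu^{-1/2}\rtimes\Tr$, so these have a common constituent. The word $({-}{+})$ occurs twice in the first of them and once in the second. Hence $\tr\rtimes\one$ is reducible.

In the Grothendieck group, $\nu^{1/2}\rtimes(\tr\rtimes\one)=\tr\rtimes\St+\tr\rtimes\Tr$. The left side has at least two constituents with a word beginning with $+$, and $\tr\rtimes\Tr$ has none. So $\tr\rtimes\St$ is reducible. Its words beginning with $({-}{-})$ make up the irreducible representation $(\nu^{-1/2}\times\nu^{-1/2})\otimes\St$. It therefore has a constituent $\Xi$ with no such word.

By unitarity $\Xi$ embeds in $\tr\rtimes\St$, and so in $\nu^{-1/2}\rtimes Y$ for some irreducible $Y$. No word of $Y$ begins with $-$. Every constituent of $\tr\rtimes\one$ is a subrepresentation, and so has a word beginning with $-$. Hence $Y$ is a constituent of $\st\rtimes\one$, and $\Xi$ occurs in
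\[
\nu^{-1/2}\times\st\rtimes\one=\st\rtimes\St+\st\rtimes\Tr.
\]
All words of $\st\rtimes\St$ begin with $+$, so $\Xi$ occurs in $\st\rtimes\Tr$.

Now let $\chi\in X$ have order two. We use Jantzen's decomposition for the lines $\{\nu^x\}$ and $\{\chi_E\nu^x\}$, $x\in\mathbb R$ (\cite{J}; see \cite{T3} for general classical groups). To irreducible representations $Y_1,Y_2$ supported on the respective lines it attaches an irreducible representation $\Psi(Y_1,Y_2)$. This is characterized by embedding in $\xi_2\rtimes Y_1$ and in $\xi_1\rtimes Y_2$ for some $\xi_i$ supported on the $i$-th line. In the Grothendieck group,
\[
\xi_1\times\xi_2\rtimes\Psi(Y_1,Y_2)=\Psi(\xi_1\rtimes Y_1,\ \xi_2\rtimes Y_2)
\]
for all $\xi_i$ supported on the $i$-th line. The characterization gives $\Psi(Y_1,Y_2)\chi\simeq\Psi(Y_2\chi,Y_1\chi)$.

Put $\tau=\Psi(\Tr,\St\chi)$. For $0\leq x<1/2$ the representation $\nu^x\rtimes\one$ is irreducible, and hence so is $\nu^x\rtimes\St\chi$. Thus $\tau$ lies at the end of a complementary series, and it is unitary. It is primitive, since its cuspidal support has only one element on each line, with exponent $\pm1/2$. Take
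\[
\pi=\st\otimes\tr\chi_E\otimes\tau.
\]
No nontrivial twist of $\st$ is a block of any $w\pi$. So $X(\pi)=1$, the representation $\sigma=\pi|_M$ is irreducible, and $\Gamma_\sigma=1$. On the other hand,
\[
i(\pi)=\Psi\bigl(\st\rtimes\Tr,\ (\tr\rtimes\St)\chi\bigr)
\]
contains $\Psi(\Xi,\Xi\chi)$, which is fixed by $\chi$. Hence $\cC_\chi=\cA_\chi\neq0$, while the right side of \eqref{crossed} is $\cC_1$.
\end{proof}

In this example the intertwining operators span the commuting algebra for $U_{12}$, by Theorem \ref{commuting}(a), but not for $SU_{12}$.

\begin{thebibliography}{KKKO}

\bibitem[A]{A} H. Atobe, \emph{On the socles of certain parabolically induced representations of $p$-adic classical groups}, arXiv:2109.12819.

\bibitem[AM]{AM} H. Atobe and A. M\'inguez, \emph{Unitary dual of $p$-adic split $SO_{2n+1}$ and $Sp_{2n}$: the good parity case (and slightly beyond)}, arXiv:2505.09991.

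\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, \emph{On the local Langlands correspondence for non-tempered representations}, M\"unster J. Math. 7 (2014).

\bibitem[Ba]{Ba} D. Ban, \emph{The Aubert involution and $R$-groups}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[Be]{Be} J. Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-archimedean case)}, Lecture Notes in Math. 1041 (1984).

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BS]{BS} B. Bo\v snjak and A. Stadler, \emph{Irreducibility of the parabolic induction of essentially Speh representations and a representation of Arthur type over a $p$-adic field}, arXiv:2504.01226.

\bibitem[CG]{CG} K. Choiy and D. Goldberg, \emph{Behavior of $R$-groups for $p$-adic inner forms of quasi-split special unitary groups}, arXiv:1605.05299.

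\bibitem[GK]{GK} S. Gelbart and A. Knapp, \emph{$L$-indistinguishability and $R$ groups for the special linear group}, Adv. Math. 43 (1982).

\bibitem[G1]{G1} D. Goldberg, \emph{$R$-groups and elliptic representations for unitary groups}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem[G2]{G2} D. Goldberg, \emph{Reducibility for $SU_n$ and generic elliptic representations}, arXiv:math/0401287.

\bibitem[J]{J} C. Jantzen, \emph{On supports of induced representations for symplectic and odd-orthogonal groups}, Amer. J. Math. 119 (1997).

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem[Ke]{Ke} C. D. Keys, \emph{$L$-indistinguishability and $R$-groups for quasisplit groups: unitary groups in even dimension}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\bibitem[KL]{KL} A. Kret and E. Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris 350 (2012).

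\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).

\bibitem[LT]{LT} E. Lapid and M. Tadi\'c, \emph{Some results on reducibility of parabolic induction for classical groups}, arXiv:1703.09475.

\bibitem[M1]{M1} C. M\oe glin, \emph{Multiplicit\'e 1 dans les paquets d'Arthur aux places $p$-adiques}, Clay Math. Proc. 13 (2011).

\bibitem[M2]{M2} C. M\oe glin, \emph{Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands}, Contemp. Math. 614 (2014).

\bibitem[MT]{MT} C. M\oe glin and M. Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. 15 (2002).

\bibitem[Sa]{Sa} F. Sauvageot, \emph{Principe de densit\'e pour les groupes r\'eductifs}, Compositio Math. 108 (1997).

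\bibitem[Si1]{Si1} A. Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Princeton University Press, 1979.

\bibitem[Si2]{Si2} A. Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic groups}, Proc. Amer. Math. Soc. 68 (1978); correction, 76 (1979).

\bibitem[T1]{T1} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[T2]{T2} M. Tadi\'c, \emph{Notes on representations of non-archimedean $SL(n)$}, Pacific J. Math. 152 (1992).

\bibitem[T3]{T3} M. Tadi\'c, \emph{Unitarizability in corank three for classical $p$-adic groups}, Mem. Amer. Math. Soc. 286 (2023).

\bibitem[W]{W} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

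\end{thebibliography}

\end{document}
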